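\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}
\title[Independent slabs and exceptional times]{Independent slabs and exceptional times in dynamical Brownian last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Brownian last passage percolation with rate-one resampling of unit
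increments, Bhatia proved that the times admitting a non-trivial
bigeodesic form a null set for the Hausdorff measure with gauge
$\exp\{-L(r)^2\log L(r)\}$, where $L(r)=\log\log(1/r)$. We give a short
proof. A bigeodesic that passes near the origin at a time in
$[0,n^{-1/3}]$ forces $O(\log\log n)$ events in the time-zero
environment. These events depend on disjoint sets of rows, so their
probabilities multiply, and each is estimated by the probability that
a Brownian motion with drift stays below a level. The required
stability of passage times follows from a forward--backward martingale
decomposition.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In last passage percolation (LPP), a random environment assigns a
weight to every up-right path in the plane, and the heaviest path
between two points is called a geodesic. A bigeodesic is a path,
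infinite in both directions, that is optimal between any two of its
points. Horizontal and vertical lines have this property for lack of
competitors. It is believed that there are no other examples, and for
exponential LPP this is a theorem \cite{BHS22,BBS20}.

When the environment is refreshed by a stationary dynamics, the absence
of bigeodesics at each fixed time leaves room for a random set of
exceptional times at which they appear. Critical percolation on the
triangular lattice has such times for infinite clusters \cite{SS10}.
For Brownian last passage percolation (BLPP), Bhatia \cite{B26} proved
that the exceptional set has Hausdorff dimension zero, and even has
measure zero for a gauge that decays more slowly than every power. The
purpose of this paper is to give a simpler proof of that theorem, with
the same gauge.

\subsection{Previous work}

Ganguly and Hammond \cite{GH24} identified $n^{-1/3}$ as the time scale
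on which a BLPP geodesic of length $n$ loses its memory under
Ornstein--Uhlenbeck dynamics. The resampling dynamics studied here
come from \cite{B25}, where the exceptional set is shown to have
dimension at most $1/2$. Dimension zero was conjectured in \cite{BE25}.

The proof in \cite{B26} bounds the region swept out by evolving finite
geodesics. It covers their crossings of a row by intervals, and then
refines the cover inside each interval at successively smaller scales.
The intervals to be refined are random, so each estimate must hold with
very high probability at all locations at once. This calls for tail
bounds on the number of near maximisers of a weight profile, which rest
on the Brownian Gibbs comparisons of \cite{CHH23,GH23}. It also calls
for Poisson clouds of endpoints whose geodesics capture all others,
which rest on volume estimates for coalescence basins.

We keep three ideas from that proof: stability of passage times turns
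a dynamical geodesic into a static near-optimal path (an idea going back
to \cite{GH24} and proposed for this problem in \cite{BE25}); the
scales should shrink at an accelerating rate; and one finishes by a
union over time intervals and directions. The new point is that the
scales can be made \emph{exactly independent}, by deleting from the
event at each scale the rows used by the smaller ones. It then suffices
to bound one probability per scale, at one location. The nested covers,
near-maximiser counts, Brownian Gibbs comparisons, Poisson clouds and
spatial averaging are no longer needed.

The tools used at a single scale are adapted from earlier work. We
bound weight profiles by stationary ones as in \cite{CP15}, and use two
independent one-sided bounds as Bal\'azs, Busani and
Sepp\"al\"ainen \cite{BBS20} do for static bigeodesics. We locate
geodesics by Newman's curvature argument \cite{New95}. For stability, we
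replace the Gaussian rotation of \cite{B26} by the forward--backward
martingale method of Lyons and Zheng \cite{LZ88} (see also
\cite{NPSS06}). We combine it with the observation, familiar from
\cite{Kes93}, that only weights on the current geodesic can worsen the
optimum.

\subsection{Dynamical Brownian last passage percolation}

Let $(W_k)_{k\in\ZZ}$ be independent two-sided standard Brownian
motions. The increments of $W_k$ on $[i,i+1]$, for $(i,k)\in\ZZ^2$, form
a \emph{block}. Every block is replaced by an independent copy at the
rings of its own rate-one Poisson clock. This gives a stationary,
reversible process $(W^t_k)_{k\in\ZZ}$, $t\in\RR$, which we take
right-continuous in $t$.

For real $x\le y$ and integers $i<j$, a \emph{path} from $(x,i)$ to
$(y,j)$ is a sequence $x=\Gamma(i)\le\dots\le\Gamma(j)=y$. The passage
time is the largest weight of such a path:
\[
 T^t(x,i;y,j)=\max_\Gamma\sum_{k=i+1}^{j}
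      \bigl(W^t_k(\Gamma(k))-W^t_k(\Gamma(k-1))\bigr).
\]
Any maximiser is a \emph{geodesic}; we never need uniqueness. We write
$T=T^0$. One pictures $\Gamma$ as the staircase that runs along row $k$
from $\Gamma(k-1)$ to $\Gamma(k)$ and then steps up. Row $i$ is not
used, so our passage time is $T_{(x,i+1)}^{(y,j),t}$ in the notation of
\cite{B26}.

\subsection{Main results}

A bigeodesic is a bi-infinite staircase whose finite pieces all have
maximal weight. It is \emph{non-trivial} if it is not a horizontal or
vertical line. It has \emph{direction} $\theta\in(0,\infty)$ if it
leaves each row $k$ at a finite position $\Gamma(k)$ and
$\Gamma(k)/k\to\theta$ as $k\to\pm\infty$. Let $\scT$ be the set of
$t\in\RR$ at which there is a non-trivial bigeodesic.

Let $\phi:[1,\infty)\to[0,\infty)$ be continuous, nondecreasing and
unbounded. For $0<r\le e^{-e}$ put
\[
 L(r)=\log\log(1/r),\qquad H(r)=\exp\{-L(r)^2\phi(L(r))\},
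\]
and put $H(0)=0$. The Hausdorff measure $\mathcal H^H(E)$ is the limit,
as $\rho\downarrow0$, of the infimum of $\sum_iH(|J_i|)$ over countable
covers of $E$ by intervals $J_i$ of length at most $\rho$.

\begin{theorem}[Exceptional times]\label{thm:main}
Almost surely $\mathcal H^H(\scT)=0$. In particular, $\scT$ has
Hausdorff dimension zero.
\end{theorem}

For $\phi=\log$ this is \cite[Theorem 1]{B26}, and general $\phi$ is the
extension stated in the footnote there. The proof also recovers
\cite[Theorem 2]{B26}.

\begin{theorem}[A fixed direction]\label{thm:fixed}
Fix $\theta\in(0,\infty)$. Almost surely, there is no time at which a
bigeodesic with direction $\theta$ exists.
\end{theorem}

The bounds in \cite[Theorem 3]{B26} on the region swept out by finite
geodesics are neither used nor reproved here.

\step{Outline of the paper.}
Section~\ref{sec:prelim} states the three results we quote and proves
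two regularity lemmas. Section~\ref{sec:outline} describes the argument.
Section~\ref{sec:stability} proves stability, and
Section~\ref{sec:slab} proves the static estimate at one scale.
Section~\ref{sec:final} multiplies over scales and deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Fix $\beta\ge2$; we shall treat directions in $[1/\beta,\beta]$. The
constants $C,c>0$ depend only on $\beta$, and the integer $n$ is always
large in terms of $\beta$. We write
\[
 \ell=\log n,\qquad h=n^{-1/3},\qquad w_N=\ell^2N^{2/3}.
\]
Note that $w_N/N\le\ell^{-1/3}$ is small when $N\ge\ell^7$. An event
has \emph{overwhelming probability} if it fails with probability
$O(n^{-A})$ for every $A$, uniformly in all parameters other than
$\beta$.

The \emph{reflected environment} $\widetilde W^t_k(x)=-W^t_{1-k}(-x)$
has the same law as the original one, and its passage times are
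\begin{equation}\label{eq:reflect}
 \widetilde T^t(x,i;y,j)=T^t(-y,-j;-x,-i).
\end{equation}

\subsection{Inputs from the literature}

The first two inputs concern the static model.

\begin{proposition}[One-point bound]\label{prop:onepoint}
For all $x,u\ge0$ and integers $k\ge1$,
\[
 \PP\bigl(|T(0,0;x,k)-2\sqrt{xk}|>u\sqrt x\,k^{-1/6}\bigr)\le Ce^{-cu}.
\]
\end{proposition}

Indeed, $T(0,0;x,k)$ is distributed as $\sqrt x$ times the top
eigenvalue of a $k\times k$ GUE matrix \cite{Bar01,GTW01}. The bound
follows from \cite[Theorem 1]{LR10} for $u\le2k^{2/3}$, and from
Gaussian concentration for larger $u$.

\begin{proposition}[Busemann functions \cite{ARS20,SS23a,SS23b}]\label{prop:busemann}
Fix $M\in\ZZ$. For each fixed $\theta>0$, almost surely the limit
\[
 B^\theta(u,v)=\lim_{m\to\infty}
   \bigl(T(u,M;\theta m,m)-T(v,M;\theta m,m)\bigr)
\]
exists for all $u,v\in\RR$, and $B^\theta(0,\cdot)$ is a two-sided
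standard Brownian motion with drift $\theta^{-1/2}$. For fixed
$0<\theta_-<\theta_+$ and $o\in\RR$, the processes
\[
 \bigl(B^{\theta_-}(o,o+x)\bigr)_{x\ge0}
 \quad\text{and}\quad
 \bigl(B^{\theta_+}(o-x,o)\bigr)_{x\ge0}
\]
are independent.
\end{proposition}

The independence can be read off from the joint law in
\cite[Section 3]{SS23b}; see also \cite[Theorem 6.1]{She23}. Namely, let
$Y,Y'$ be independent Brownian motions with drifts $\theta_+^{-1/2}$ and
$\theta_-^{-1/2}$, and let $q(x)=\sup_{y\ge x}(Y(y)-Y'(y))$. Then
$(B^{\theta_+}(0,\cdot),B^{\theta_-}(0,\cdot))$ has the law of
$(Y,\,Y+q(0)-q)$. The increments of the second coordinate to the right
of $o$ involve only increments of $Y,Y'$ to the right of $o$.

The third input is qualitative, and is also quoted in \cite{B26}. We use
it only in the last paragraph of the proof of Theorem~\ref{thm:main}.

\begin{proposition}[{\cite[Proposition 13]{B25}}]\label{prop:direction}
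Almost surely, for all $t\in\RR$, every non-trivial bigeodesic at time
$t$ has a direction in $(0,\infty)$.
\end{proposition}

\subsection{Regularity of passage times and geodesics}

For an integer $m$, let $Q_m$ be the set of quadruples $(x,i;y,j)$ with
$-m\le x\le y\le m$ and $-m\le i<j\le m$. Let $\cR_m$ be the event that,
for all $t\in[0,1]$,
\begin{align}
 |W_k^t(u)-W_k^t(v)|&\le|u-v|^{1/3}\log m,\label{eq:holder}\\
 \bigl|T^t(x,i;y,j)-2\sqrt{(y-x)(j-i)}\bigr|
   &\le\bigl(1+\sqrt{y-x}\,(j-i)^{-1/6}\bigr)\log^2m.\label{eq:shape}
\end{align}
Here \eqref{eq:holder} is required for $-m<k\le m$ and $u,v\in[-m,m]$
with $|u-v|\le1$, and \eqref{eq:shape} is required on $Q_m$. Put
$\cG_n=\bigcap_{m\ge n}\cR_m$. This event is unchanged by reflection.

Call a quadruple in $Q_m$ a \emph{mesh point} if $x,y\in m^{-6}\ZZ$.
For large $m$, \eqref{eq:holder} implies that
\begin{equation}\label{eq:round}
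 \text{rounding $x,y$ down to $m^{-6}\ZZ$ changes $T^t(x,i;y,j)$ by at most $1$.}
\end{equation}
To see this, turn a path for either pair of endpoints into a path for
the other pair by moving its ends and projecting its remaining
coordinates onto the new interval. Each coordinate moves by at most
$m^{-6}$, so the weight changes by at most $4m\cdot m^{-2}\log m$.

\begin{lemma}\label{lem:good}
The event $\cG_n$ has overwhelming probability.
\end{lemma}

\begin{proof}
First fix $t$. The $1/3$-H\"older seminorm of Brownian motion on an
interval of length two has a Gaussian tail, so \eqref{eq:holder} fails
with probability at most $Cm^2e^{-c\log^2m}$. Apply
Proposition~\ref{prop:onepoint} with $u=\log^2m$ at each mesh point.
Together with \eqref{eq:round} this gives \eqref{eq:shape}, the term $1$
on its right side absorbing the rounding errors. Thus the failure
probability at a fixed time is at most $m^Ce^{-c\log^2m}$.

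Only $4m^2$ blocks are involved. Given their clocks, each configuration
they take during $[0,1]$ has the static law, and the expected number of
configurations is $1+4m^2$. A union bound over configurations, as in
\cite{B25}, gives $\PP(\cR_m^c)\le m^Ce^{-c\log^2m}$ with a larger $C$.
Now sum over $m\ge n$.
\end{proof}

The \emph{slope} of a path from $(x,i)$ to $(y,j)$ is $(y-x)/(j-i)$. The
next lemma says that a long geodesic follows its slope from the start.

\begin{lemma}[Straightness]\label{lem:straight}
On $\cG_n$ the following holds for all $t\in[0,1]$ and all integers
$k\ge0$ and $N\in[\ell^7,n]$. If $\Gamma$ is a time-$t$ geodesic from
$(x,i)$ to a point at height $i+2^kN$, with $|x|,|i|\le n^2$ and slope
$s\le2\beta$, then
\[
 |\Gamma(i+N)-x-sN|\le C\ell N^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $s_r$ be the slope of $\Gamma$ between heights $i$ and $i+2^rN$, so
that $s_k=s$. Suppose that $r<k$ and $s_{r+1}\le2\beta+1$, and put
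$R=2^rN$. The first two pieces of $\Gamma$ of height $R$ have slopes
$u=s_r$ and $v=2s_{r+1}-s_r$, both in $[0,4\beta+2]$. Their passage
times add up to that of their union. Three applications of
\eqref{eq:shape} with $m=n^2R$ therefore give
\[
 4R\Bigl(\sqrt{\tfrac{u+v}2}-\tfrac{\sqrt u+\sqrt v}2\Bigr)
 \le CR^{1/3}\log^2m.
\]
The square root is uniformly concave on $[0,4\beta+2]$, so the left side
is at least $cR(u-v)^2$. Since $\log m\le3\ell+r$, we obtain
\[
 |s_r-s_{r+1}|\le C(r+1)2^{-r/3}\,\ell N^{-1/3}.
\]
The sum of the right side over all $r\ge0$ is at most
$C\ell N^{-1/3}\le1$. By downward induction, the assumption
$s_{r+1}\le2\beta+1$ holds for every $r<k$, and
$|s_0-s|\le C\ell N^{-1/3}$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

\step{The target estimate.}
A bounded set of pairs (time, direction) is covered by $O(n^{2/3})$
squares of side $h=n^{-1/3}$. We show that a given square carries a
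bigeodesic passing next to the origin with probability at most
$n^{-2/3}\exp\{C(\log\log n)^2\}$. In this outline we ignore powers of
$\ell$ unless we say otherwise.

\step{Removing the middle rows.}
Let $\Gamma$ be such a bigeodesic at a time $t\le h$, and let $M\ll N$.
Cut $\Gamma$ at the heights $-N,-M,M,N$, and move the two inner cut
points horizontally by the same amount $x$. This cannot increase the sum
of the three passage times. The middle piece has only been translated,
so its passage time changes by about $M^{1/3}$. Hence $x=0$ maximises
the sum of the two \emph{outer} passage times up to an error $M^{1/3}$.
This statement does not involve the rows between $-M$ and $M$.

\step{Returning to time zero.}
During $[0,h]$ the outer passage times change by about $\sqrt{Nh}$. If
$Nh\le M^{2/3}$, the same statement therefore holds at time zero. There
it asks a Brownian-like profile to stay below $M^{1/3}$ for a distance
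$N^{2/3}$ on both sides of the origin. Each side costs $(M/N)^{1/3}$.

\step{Multiplying over scales.}
The rule $Nh=M^{2/3}$ reads $n/M=(n/N)^{3/2}$, so it leads from $n/9$ to
a power of $\ell$ in $O(\log\log n)$ steps. Different steps use disjoint
rows. The factors $(M/N)^{2/3}$ thus multiply to $n^{-2/3}$, and the
power of $\ell$ lost at each step accumulates to
$\exp\{C(\log\log n)^2\}$.

\section{Concentration for passage-time increments}\label{sec:stability}

The following is a variant of \cite[Theorem 4]{B26}. It is weaker by
logarithmic factors, but its proof gives the uniformity in time
directly.

\begin{proposition}[Stability]\label{prop:stability}
With overwhelming probability, for all $t\in[0,h]$ and all
$(x,i;y,j)\in Q_{n^2}$,
\begin{equation}\label{eq:stability}
 |T^t(x,i;y,j)-T(x,i;y,j)|\le\ell^4\bigl(1+\sqrt{Dh}\bigr),
 \qquad D=(y-x)+2(j-i).
\end{equation}
\end{proposition}

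Downward jumps of a passage time occur at rate at most $D$. Its upward
jumps are the downward jumps of the time-reversed process. The two sums
of jumps have the same compensator, which cancels in their difference.

\begin{proof}
Fix a mesh point of $Q_{n^2}$. Let $\omega_t$ be the configuration of
the finitely many blocks involved in $Q_{n^2}$, and write the passage
time as $F(\omega_t)$. Put $\kappa=4\ell$ and define the truncated drop
\[
 g(\omega,\omega')=\min\{(F(\omega)-F(\omega'))^+,\kappa\}.
\]
Let $\omega^b$ be $\omega$ with block $b$ resampled, and let $\EE'$
average over the new sample. A geodesic in $\omega$ travels a positive
distance in at most $D$ blocks, and resampling any other block leaves
its weight unchanged. So $g(\omega,\omega^b)$ vanishes identically for
all but at most $D$ blocks $b$.

\step{The forward martingale.}
Let
\[
 S_t=\sum_{0<s\le t}g(\omega_{s-},\omega_s)
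     -\int_0^t\sum_b\EE'g(\omega_s,\omega_s^b)\,ds.
\]
Since $\omega$ is a Markov jump process with bounded rates and $g$ is
bounded, for each $\mu\in\RR$ the process
\[
 \exp\Bigl\{\mu S_t-\int_0^t\sum_b
     \EE'\psi\bigl(\mu g(\omega_s,\omega_s^b)\bigr)\,ds\Bigr\},
 \qquad \psi(z)=e^z-1-z,
\]
is a martingale with mean one. Take $\mu=\pm1/\sigma$, where
$\sigma=\kappa(1+\sqrt{Dh})$. As $\psi(z)\le z^2$ for $|z|\le1$, the
integral is at most $Dh\kappa^2/\sigma^2\le1$ for $t\le h$. Doob's
inequality gives
\begin{equation}\label{eq:doob}
 \PP\Bigl(\sup_{t\le h}|S_t|>\ell^2\sigma\Bigr)\le2e^{1-\ell^2}.
\end{equation}

\step{The backward martingale.}
By reversibility, $(\omega_{(h-s)-})_{0\le s\le h}$ has the same law as
$(\omega_s)_{0\le s\le h}$. The process $\widehat S$ built from it in
the same way thus also satisfies \eqref{eq:doob}. If $t\le h$ is not an
update time, the integrals cancel in
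\[
 \widehat S_h-\widehat S_{h-t}-S_t
 =\sum_{0<s\le t}\bigl(g(\omega_s,\omega_{s-})-g(\omega_{s-},\omega_s)\bigr).
\]
On $\cG_n$, \eqref{eq:holder} with $m=n^2$ shows that an update changes
the weight of any path, and hence $F$, by at most $\kappa$. The
truncation is then inactive, and the right side equals
$F(\omega_t)-F(\omega_0)$. Using right-continuity for the update times,
we conclude that
\[
 \sup_{t\le h}|F(\omega_t)-F(\omega_0)|\le3\ell^2\sigma
   =12\ell^3\bigl(1+\sqrt{Dh}\bigr)
\]
on $\cG_n$, outside an event of probability $4e^{1-\ell^2}$. A union
bound over the polynomially many mesh points, Lemma~\ref{lem:good} and
\eqref{eq:round} complete the proof.
\end{proof}

\section{Static near maximisers in a pair of slabs}\label{sec:slab}

All passage times in this section are taken at time zero. Fix
$\theta\in[1/\beta,\beta]$ and integers $M,N$ with
\begin{equation}\label{eq:admissible}
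 \ell^7\le M\le N/2,\qquad N\le n.
\end{equation}
For $k\in\ZZ$ define the window
$I_k=[\theta k-w_{|k|},\theta k+w_{|k|}]$. Let $\cA_{M,N}$ be the event
that there are points $z_k\in I_k$, $k\in\{\pm M,\pm N\}$, for which
\begin{equation}\label{eq:Z}
 Z(x)=T(z_{-N},-N;z_{-M}+x,-M)+T(z_M+x,M;z_N,N)
\end{equation}
satisfies
\begin{equation}\label{eq:nearmax}
 Z(x)\le Z(0)+\ell^5M^{1/3}\qquad\text{for all }|x|\le w_N.
\end{equation}
The endpoints in \eqref{eq:Z} are correctly ordered because
$3w_N\le\theta(N-M)$. The event $\cA_{M,N}$ is measurable by continuity
and compactness, and \emph{it depends only on the rows in
$(-N,-M]\cup(M,N]$}.

\begin{proposition}[The cost of one scale]\label{prop:slab}
Under \eqref{eq:admissible}, $\PP(\cA_{M,N})\le\ell^{15}(M/N)^{2/3}$.
\end{proposition}

We first remove the dependence on the outer endpoints. Put
$\theta_\pm=\theta\pm8w_N/N$, and let $B^\pm=B^{\theta_\pm}$ be the
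Busemann functions at height $M$.

\begin{lemma}[Comparison with Busemann functions]\label{lem:sandwich}
Almost surely on $\cG_n$, for all $z\in I_N$ and all $u\le v$ within
distance $2w_N$ of $\theta M$,
\[
 B^+(u,v)\le T(u,M;z,N)-T(v,M;z,N)\le B^-(u,v).
\]
\end{lemma}

\begin{proof}
Write $\Delta(y)=T(u,M;y,N)-T(v,M;y,N)$ for $y\ge v$. Replacing two
paths by their pointwise minimum and maximum preserves their total
weight. For $y\le y'$, apply this to geodesics from $(u,M)$ to $(y',N)$
and from $(v,M)$ to $(y,N)$. It gives $\Delta(y')\le\Delta(y)$.

Let $m=M+2^k(N-M)$. Let $y_+$ be the position at height $N$ of a
geodesic from $(u,M)$ to $(\theta_+m,m)$, and let $y_-$ be that of a
geodesic from $(v,M)$ to $(\theta_-m,m)$. The slopes of these geodesics
tend to $\theta_\pm$ as $k\to\infty$. For large $k$,
Lemma~\ref{lem:straight} at scale $N-M\ge N/2$ therefore gives
\begin{align*}
 y_+&\ge u+\theta_+(N-M)-w_N\ge\theta N+w_N\ge z,\\
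 y_-&\le v+\theta_-(N-M)+w_N\le\theta N-w_N\le z.
\end{align*}
A path from the other starting point may join the chosen geodesic at
$(y_\pm,N)$. Hence
\begin{align*}
 T(u,M;\theta_+m,m)-T(v,M;\theta_+m,m)&\le\Delta(y_+)\le\Delta(z),\\
 T(u,M;\theta_-m,m)-T(v,M;\theta_-m,m)&\ge\Delta(y_-)\ge\Delta(z).
\end{align*}
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
Let $\widetilde B^\pm$ be defined like $B^\pm$, but in the reflected
environment. Put $o=\theta M$ and, for $x\ge0$,
\[
 X(x)=\widetilde B^+(o-x,o)-B^-(o,o+x),\qquad
 \widetilde X(x)=B^+(o-x,o)-\widetilde B^-(o,o+x).
\]
The pair $B^\pm$ depends on the rows above $M$, and the pair
$\widetilde B^\pm$ on the rows at or below $-M$. By
Proposition~\ref{prop:busemann}, the four processes on the right sides
are therefore independent. So $X$ and $\widetilde X$ are independent
Brownian motions with variance parameter $2$ and drift $-\delta$, where
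\[
 \delta=\theta_-^{-1/2}-\theta_+^{-1/2},\qquad
 c\ell^2N^{-1/3}\le\delta\le C\ell^2N^{-1/3}.
\]

\step{Step 1. Both Brownian motions stay low.}
Suppose that $\cA_{M,N}\cap\cG_n$ occurs. Put $a=z_M$ and
$\tilde a=-z_{-M}$; both are within $w_M$ of $o$. Apply
Lemma~\ref{lem:sandwich} to the second term of \eqref{eq:Z}. By
\eqref{eq:reflect}, the first term equals
$\widetilde T(\tilde a-x,M;-z_{-N},N)$, and the lemma applies to it in
the reflected environment. For $0\le x\le w_N$ we get
\begin{equation}\label{eq:lower}
\begin{aligned}
 Z(x)-Z(0)&\ge\widetilde B^+(\tilde a-x,\tilde a)-B^-(a,a+x),\\
 Z(-x)-Z(0)&\ge B^+(a-x,a)-\widetilde B^-(\tilde a,\tilde a+x).
\end{aligned}
\end{equation}
With overwhelming probability, each of the Brownian motions
$B^\pm(0,\cdot)$ and $\widetilde B^\pm(0,\cdot)$, with its drift removed,
oscillates by at most $\ell\sqrt{w_M}=\ell^2M^{1/3}$ on every
subinterval of $[-n^2,n^2]$ of length $w_M$. In that case, replacing $a$
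and $\tilde a$ by $o$ changes each right side of \eqref{eq:lower} by at
most $4\ell^2M^{1/3}$; the drifts play no role, since the intervals keep
their length $x$. By \eqref{eq:nearmax}, both $X$ and $\widetilde X$ are
then at most $\alpha=2\ell^5M^{1/3}$ throughout $[0,w_N]$. Consequently,
\begin{equation}\label{eq:square}
 \PP(\cA_{M,N})\le\PP\Bigl(\max_{[0,w_N]}X\le\alpha\Bigr)^2+n^{-1}.
\end{equation}

\step{Step 2. The Brownian estimate.}
The variable $\sup_{[0,\infty)}X$ is exponential with rate $\delta$.
Also $e^{\delta X(x)/2}$ is a supermartingale with mean
$e^{-\delta^2x/4}$. By the maximal inequality,
\[
 \PP\Bigl(\max_{[0,w_N]}X\le\alpha\Bigr)
 \le\PP\Bigl(\sup_{[0,\infty)}X\le\alpha\Bigr)
    +\PP\Bigl(\sup_{[w_N,\infty)}X>0\Bigr)
 \le\delta\alpha+e^{-\delta^2w_N/4}.
\]
The right side is at most $C\ell^7(M/N)^{1/3}+e^{-c\ell^6}$. Insert this
in \eqref{eq:square}, and use $M/N\ge1/n$ to absorb the error terms.
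\end{proof}

\section{The multiscale estimate and exceptional times}\label{sec:final}

\subsection{One time interval and one direction window}

\begin{proposition}\label{prop:arm}
For each $\theta\in[1/\beta,\beta]$ there is an event of probability at
most
\[
 n^{-2/3}\exp\{C(\log\log n)^2\}
\]
outside which no time $t\in[0,h]$ admits a bigeodesic $\Gamma$ with
direction in $[\theta,\theta+h]$ and $\Gamma(0)\in[0,1]$.
\end{proposition}

\begin{proof}
We choose the scales, show that such a bigeodesic forces the event of
Section~\ref{sec:slab} at each of them, and multiply.

\step{Step 1. The scales.}
Put $\nu_k=n\,9^{-(3/2)^k}$, so that $\nu_{k+1}\le\nu_k/3$ and
$\nu_kh=\nu_{k+1}^{2/3}$. Let $J$ be the least $k$ with
$\nu_k\le3\ell^7$, and set $N_k=\lceil\max\{\nu_k,\ell^7\}\rceil$ for
$0\le k\le J$. Then
\[
 J\le C\log\log n,\qquad N_0\ge n/9,\qquad N_J\le4\ell^7.
\]
For each $k<J$, the pair $(M,N)=(N_{k+1},N_k)$ satisfies
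\eqref{eq:admissible} and $Nh\le2M^{2/3}$.

\step{Step 2. A bigeodesic forces every slab event.}
Suppose that $\cG_n$ and the event of Proposition~\ref{prop:stability}
occur, and that $\Gamma$ is a bigeodesic as in the statement, at time
$t$ and with direction $\theta'$. Apply Lemma~\ref{lem:straight} to
longer and longer pieces of $\Gamma$ starting at height $0$, and to the
same pieces of the reflected bigeodesic $j\mapsto-\Gamma(-j)$. Their
slopes tend to $\theta'$. For every integer $R\in[\ell^7,n]$, we obtain
\[
 |\Gamma(\pm R)\mp\theta R|\le1+C\ell R^{2/3}+hR\le w_R,
\]
where we used $hR\le R^{2/3}$. That is, $\Gamma(\pm R)\in I_{\pm R}$.

Fix $(M,N)=(N_{k+1},N_k)$ with $k<J$, and take $z_j=\Gamma(j)$ for
$j\in\{\pm M,\pm N\}$. Let $Z^t$ be the profile \eqref{eq:Z} computed at
time $t$, and put
\[
 Y(x)=T^t(z_{-M}+x,-M;z_M+x,M),\qquad |x|\le w_N.
\]
Concatenating paths, and using that $\Gamma$ is a geodesic, we have
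\[
 Z^t(x)+Y(x)\le T^t(z_{-N},-N;z_N,N)=Z^t(0)+Y(0).
\]
By \eqref{eq:shape} with $m=n^2$, each $Y(x)$ is within
$C\ell^2M^{1/3}$ of $2\sqrt{2M(z_M-z_{-M})}$, a number that does not
depend on $x$. By \eqref{eq:stability} with $D\le CN$, and since
$Nh\le2M^{2/3}$, each $Z^t(x)$ is within $C\ell^4M^{1/3}$ of $Z(x)$.
Therefore $Z(x)\le Z(0)+C\ell^4M^{1/3}$ for all $|x|\le w_N$, and
$\cA_{M,N}$ occurs.

\step{Step 3. The product.}
The events $\cA_{N_{k+1},N_k}$, $0\le k<J$, depend on disjoint sets of
rows of the time-zero environment. By independence and
Proposition~\ref{prop:slab},
\[
 \PP\Bigl(\bigcap_{k<J}\cA_{N_{k+1},N_k}\Bigr)
 \le\ell^{15J}(N_J/N_0)^{2/3}
 \le n^{-2/3}\exp\{C(\log\log n)^2\}.
\]
The required event is the union of this intersection with the
complements of the two events of overwhelming probability assumed in
Step 2.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
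Let $\scT_\beta$ be the set of $t\in[0,1]$ admitting a bigeodesic
$\Gamma$ with direction in $[1/\beta,\beta]$ and $\Gamma(0)\in[0,1]$.
Cover $[0,1]\times[1/\beta,\beta]$ by at most $Cn^{2/3}$ squares
$[s,s+h]\times[\theta,\theta+h]$ with $\theta\in[1/\beta,\beta]$. To each
square attach the event of Proposition~\ref{prop:arm}, shifted in time
by $s$, and let $K_n$ be the number of these events that occur. Then
$\scT_\beta$ is covered by at most $K_n$ intervals of length $n^{-1/3}$,
so
\[
 \mathcal H^H(\scT_\beta)\le\liminf_{n\to\infty}K_nH(n^{-1/3}).
\]
Put $L_n=L(n^{-1/3})=\log\log n-\log3$. By stationarity and
Proposition~\ref{prop:arm},
\[
 \EE\bigl[K_nH(n^{-1/3})\bigr]
 \le\exp\{CL_n^2-L_n^2\phi(L_n)\}\longrightarrow0.
\]
Fatou's lemma shows that $\mathcal H^H(\scT_\beta)=0$ almost surely.

The law of the dynamics is invariant under integer shifts of time and
of the horizontal coordinate. By Proposition~\ref{prop:direction},
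$\scT$ is almost surely the union of the countably many sets obtained
from $\scT_\beta$, $\beta=2,3,\dots$, by applying these shifts to its
definition. Hence $\mathcal H^H(\scT)=0$ almost surely. For each $s>0$
we have $r^s\le H(r)$ for all small $r$, so $\scT$ has dimension zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose $\beta$ with $\theta\in[1/\beta,\beta]$. The segment
$[0,1]\times\{\theta\}$ is covered by $\lceil n^{1/3}\rceil$ squares. By
Proposition~\ref{prop:arm}, outside an event of probability
$n^{-1/3+o(1)}$, no time in $[0,1]$ admits a bigeodesic with direction
$\theta$ and $\Gamma(0)\in[0,1]$. Let $n\to\infty$, and take a union
over integer shifts.
\end{proof}

\section{Further questions}

The factor $\exp\{C(\log\log n)^2\}$ comes from losing a power of $\ell$
at each of $O(\log\log n)$ scales. Can the slab events be chosen so that
each scale loses only a constant? This would replace the factor in
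Proposition~\ref{prop:arm} by a power of $\log n$. Even that would not
decide whether $\scT$ is empty, a question left open in \cite{B26}.

\end{document}
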